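\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{The Poisson Wiretap Channel\\ with Public Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-way coding over a direct detection optical link provides no secrecy once the eavesdropper's channel is as good as the legitimate receiver's. We study the Poisson wiretap channel in which the legitimate receiver may send arbitrary public feedback, while all forward communication must use the optical link. For ideal photon counters with gains $A_y$ (receiver) and $A_z$ (eavesdropper), we show that the secrecy capacity is
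\[
\frac{A_y}{e}\cdot\frac{A_y+A_z}{A_y+2A_z}
\]
whenever $A_z\ge 0.795A_y$. This covers every case in which the one-way secrecy capacity is zero. For smaller $A_z$ the expression is accurate to within $0.5\%$. Under an average-to-peak power ratio $1/k$, with $k\ge3$ an integer, we obtain the capacity and the whole rate-equivocation region for all gains. For an arbitrary dark current, we show that the secrecy capacity against an eavesdropper of unknown finite gain is exactly half the Shannon capacity of the link. The optimal code repeats pulse-position symbols until they are acknowledged and generates a key from the fine structure of the same pulses. The converse holds for all interactive feedback strategies.
\end{abstract}

\section{Introduction}
The wiretap codes of Wyner \cite{Wyner1} and of Csisz\'ar and K\"orner \cite{CK} turn an advantage of the legitimate receiver (Bob) over the eavesdropper (Eve) into secrecy. Laourine and Wagner \cite{LW} argued that optical links are a natural place to look for such an advantage, and they found the secrecy capacity of the degraded Poisson wiretap channel. With gains $A_y\ge A_z$ and no dark current it equals $(A_y-A_z)/e$. Shende and Wagner \cite{SW} extended the result to more capable channels.

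The advantage is hard to guarantee. Eve may have a large aperture and a noiseless detector, and the transmitter (Alice) rarely knows her gain. The directions left open in \cite{LW} are an eavesdropper without dark current, fading, and multiple apertures, and the advantage can disappear in each of them. If Eve has no dark current and $A_z\ge A_y$, no one-way code has a positive secrecy rate.

Maurer \cite{Maurer} and Ahlswede and Csisz\'ar \cite{AC} showed that public discussion can produce a secret key without any advantage. Optical key agreement of this kind is studied in \cite{KWW}, and a two-way protocol for Poisson channels is given in \cite{HV}. A key becomes a secret message at no cost only if a free forward channel carries the ciphertext. When the optical link is the only forward channel, key generation and ciphertext compete for it.

Less is known about that problem. General achievable schemes for wiretap channels with feedback appear in \cite{GBP} and \cite{BPS}. For physically degraded channels, public feedback does not help \cite{HTW}. The closest work to ours is that of Czap, Prabhakaran, Fragouli and Diggavi \cite{Czap}. They treat packet erasure channels in which feedback is restricted to acknowledgments. With independent erasure probabilities $\delta$ for Bob and $\delta_E$ for Eve, they find the secrecy capacity
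\begin{equation}\label{czap}
(1-\delta)\delta_E\,\frac{1-\delta\delta_E}{1-\delta\delta_E^2}\quad\text{packets per channel use}.
\end{equation}

We determine the secrecy capacity with unrestricted public feedback for the Poisson channel without dark current, whenever Eve is not much weaker than Bob (Theorem 1). For every dark current, we determine it against an eavesdropper of unknown gain (Theorem 2).

The following informal calculation explains the answer. Let $A_y=A_z$, and let $C$ be Bob's Shannon capacity. Eve can decode any block code that Bob can, so a block code requires a key as long as the message. Spending half of the time on that key gives the rate $C/2$. Suppose instead that a single photon reveals a whole symbol, and that Alice repeats each symbol until Bob reports a photon. Eve learns the symbol only if her first photon arrives before his, which happens with probability
\begin{equation}\label{beta}
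\beta=\frac{A_z}{A_y+A_z}.
\end{equation}
A message of rate $R$ then needs a key of rate only $\beta R$. If message and key can share the link without loss, then $R+\beta R=C$. This gives $2C/3$ for equal gains.

The use of a short key, and the idea of balancing key generation against key consumption in the converse, come from \cite{Czap}. The factor $1/(1+\beta)$ also appears in (\ref{czap}) as receptions become rare. The Poisson channel is not an erasure channel, however. One photon reveals a whole symbol under pulse-position modulation, whose duty cycle is the reciprocal of an integer, while capacity requires the duty cycle $1/e$. We resolve this by thinning each pulse with a fresh random on-off pattern. Such layering is familiar from superposition coding for the Poisson broadcast channel \cite{LTU}. Here Bob never decodes the inner layer. It yields key instead, at exactly the rate that the pulse positions leave unused. In the converse, Bob may send any function of his observations, so we cannot count received packets. We compare the causal estimation errors of Bob, of Eve, and of the two together.

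Section II gives the model and the main results. Sections III and IV prove achievability and the converse. Section V treats the rate-equivocation region, and Section VI lists what remains open.

\section{Problem and Result Statement}
Alice sends a waveform $X_0^T$ that satisfies
\[
0\le X_t\le1,\qquad \frac1T\,\E\int_0^TX_t\,dt\le P,
\]
where $0<P\le1$. Bob and Eve observe counting processes $Y_0^T$ and $Z_0^T$ with rates $A_yX_t+\lambda_y$ and $A_zX_t+\lambda_z$. Here $A_y,A_z>0$ and $\lambda_y,\lambda_z\ge0$. With feedback the joint law of the outputs matters. As in \cite{SW}, we take them to be conditionally independent, which is the case for two detectors lit by the same laser. Logarithms are natural, and $0\ln0=0$. Put
\[
\phi(x)=(A_yx+\lambda_y)\ln(A_yx+\lambda_y),\qquad C(p)=p\phi(1)+(1-p)\phi(0)-\phi(p).
\]
Bob's Shannon capacity is $C=\max_{0\le p\le P}C(p)$ \cite{Kabanov}, \cite{Davis}, \cite{Wyner2}.

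The message $U$ is uniform on $\{1,\dots,M\}$. Alice and Bob have private randomness $V_a$ and $V_b$, and $U,V_a,V_b$ are independent. An $(M,T)$ \emph{code} specifies finitely many times $0=t_0<\dots<t_n=T$, with no restriction on $n$, and operates as follows.
\begin{itemize}
\item At time $t_i$, Bob publishes a finite-valued function $F_i$ of $(V_b,Y_0^{t_i})$. Its alphabet may be arbitrarily large.
\item On $[t_{i-1},t_i)$, Alice sends a right-continuous waveform with left limits that is a function of $(U,V_a,F_0,\dots,F_{i-1})$. Given the entire past, the two outputs on this interval are independent Poisson processes with the rates above.
\item At time $T$, Bob estimates $U$ from $(V_b,Y_0^T)$. The probability of error is $P_e$.
\end{itemize}
Eve's total observation is $\cE_T=(Z_0^T,F_0,\dots,F_n)$.

\begin{definition}
A rate $R$ is \emph{achievable} if, for every $\epsilon>0$ and all large $T$, some $(M,T)$ code has
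\[
\frac{\ln M}{T}\ge R-\epsilon,\qquad P_e\le\epsilon,\qquad I(U;\cE_T)\le\epsilon.
\]
The \emph{secrecy capacity with public feedback}, $C_f$, is the supremum of the achievable rates.
\end{definition}
This is strong secrecy. Our converse uses only the weaker condition $I(U;\cE_T)\le\epsilon T$.

\begin{theorem}
Let $\lambda_y=\lambda_z=0$, $p=\min\{P,1/e\}$ and $k=\lfloor1/p\rfloor$. If
\begin{equation}\label{cond}
(1+\beta)\ln k\ge\ln\frac1p,
\end{equation}
then
\begin{equation}\label{main}
C_f=\frac{C}{1+\beta}=A_y\,p\ln\frac1p\cdot\frac{A_y+A_z}{A_y+2A_z}.
\end{equation}
In particular:
\begin{enumerate}
\item If $P\ge1/e$, then $C=A_y/e$, and (\ref{main}) holds whenever
\[
\frac{A_z}{A_y}\ge\frac{1-\ln2}{2\ln2-1}=0.794\ldots
\]
For all other gains, $0.995\,C/(1+\beta)\le C_f\le C/(1+\beta)$.
\item If $1/P$ is an integer and $1/P\ge3$, then (\ref{main}) holds for all gains.
\end{enumerate}
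\end{theorem}

\begin{theorem}
Let the dark currents be arbitrary.
\begin{enumerate}
\item There is a family of codes, depending only on $(A_y,\lambda_y,P)$, whose rate tends to $C/2$, whose error probability tends to zero, and for which $I(U;\cE_T)\to0$ for every $(A_z,\lambda_z)$.
\item If $\lambda_z/A_z\le\lambda_y/A_y$, then $C_f\le C/(1+\beta)$.
\end{enumerate}
Consequently, the largest rate that is achievable against every eavesdropper of finite gain is exactly $C/2$.
\end{theorem}
The last statement follows from part 2 by taking $\lambda_z=0$ and letting $A_z\to\infty$.

\textbf{Fading and multiple apertures at the eavesdropper:} Suppose Eve has several detectors, with any dark currents and with time-varying gains that are independent of the transmission and sum to at most $\bar A$. Her observation can be simulated from one noiseless detector of gain $\bar A$ by splitting, thinning and adding independent counts. Every rate achievable against $(\bar A,0)$ is therefore achievable against her. In particular, $C/2$ is achievable without knowledge of $\bar A$.

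\textbf{A lossy link:} Let Bob collect a fraction $\eta$ of a beam with peak photon flux $A$, and let Eve collect all the rest. With $P=1$ and no dark current, Theorem 1 gives
\[
C_f=\frac{\eta A}{e(2-\eta)}\qquad\text{for }\eta\le2-\frac1{\ln2}=0.557\ldots
\]
Without feedback the secrecy capacity is zero for $\eta\le1/2$.

This rate remains secure if Eve may make arbitrary quantum measurements on the light she collects. Our codes are constant on time slots, and Bob uses only slot counts. Alice can therefore give each slot an independent uniform optical phase, a standard device in quantum key distribution \cite{LMC}. Bob's counts are unaffected. Eve's state in each slot becomes a Poisson mixture of photon number states, which she could prepare from the count alone.

\section{Achievability of $C_f$}
We prove a lower bound that is valid for all dark currents. For $0<p\le P$ and an integer $k$ with $1\le k\le1/p$, define $\mu=A_yp+\lambda_y$ and
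\[
J=\frac1k\phi(kp)+\Bigl(1-\frac1k\Bigr)\phi(0)-\phi(p),\qquad
\Lambda=\frac{\mu A_zp}{\mu+A_zp}\,\ln k.
\]
While Alice is sending symbols, $J$ will be the information rate to Bob and $\Lambda$ the rate of key consumption.

\begin{theorem}
For $0<p\le P$ and $2\le k\le1/p$,
\begin{equation}\label{lower}
C_f\ge\min\Bigl\{J,\ \frac{J}{J+\Lambda}\,C(p)\Bigr\}.
\end{equation}
\end{theorem}

We may assume that $\lambda_z=0$, because Eve can add dark counts herself and $Z_0^T$ does not influence the protocol. By continuity we may also assume that $p=m/L$ for integers $m$ and $L$ with $k$ dividing $L$. Put $N=L/k$, so that $m\le N$.

\textbf{Frames:} A \emph{$k$-frame} is an interval of length $\tau$, divided into $L$ equal slots indexed by $\Z_L$. To send a symbol $c\in\Z_k$, Alice draws a fresh uniform $m$-element subset $S$ of $\{0,\dots,N-1\}$. She sets $X_t=1$ in the slots $S+cN$ and $X_t=0$ elsewhere. A $1$-frame is the case $k=1$, with the same $m$ and $L$, and it carries no symbol. Every frame has duty cycle $p$.

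Let $a$ and $b$ indicate that Bob and Eve, respectively, count at least one photon in the frame. Whatever $c$ and $S$ are, these events are independent and have probabilities
\[
\alpha=1-e^{-\mu\tau},\qquad\gamma=1-e^{-A_zp\tau}.
\]
If $a=1$, Bob selects one of his photons uniformly at random. Write its slot as $cN+Q$ modulo $L$, with $0\le Q<L$. Then
\begin{equation}\label{Q}
\Pr(Q=j\mid S,a=1)=\frac{A_y\mathbf 1\{j\in S\}+\lambda_y}{L\mu}.
\end{equation}
The group of $N$ slots that contains this photon has index $c+\nu\in\Z_k$, where $\nu=\lfloor Q/N\rfloor$. If $a=0$, put $Q=*$.

We strengthen Eve by telling her both $c$ and $S$ in every frame with $b=1$. From this she can simulate her real observation. Put $W=(a,S)$ if $b=1$ and $W=(a,*)$ otherwise. The law of $(S,Q,W)$ does not depend on $c$ or on the past. We may therefore generate these triples in advance, independently across frames and independently of the message.

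\begin{lemma}
In a $k$-frame,
\begin{align}
\ln k-H(\nu\mid a=1)&=J/\mu,\label{l1a}\\
H(Q\mid W)-H(Q\mid S,a)&=\alpha(1-\gamma)\,(C(p)-J)/\mu.\label{l1b}
\end{align}
In a $1$-frame, (\ref{l1b}) holds with $J$ replaced by $0$.
\end{lemma}
\begin{IEEEproof}
Given $a=1$, the variable $\nu$ equals $0$ with probability $(A_ykp+\lambda_y)/(k\mu)$, and it takes each other value with probability $\lambda_y/(k\mu)$. This gives (\ref{l1a}). In the same way, (\ref{Q}) gives
\[
\ln L-H(Q\mid S,a=1)=C(p)/\mu.
\]
Since $S$ is uniform, $Q$ is uniform within each group of $N$ slots. Hence $H(Q\mid a=1)=H(\nu\mid a=1)+\ln N$, and
\[
I(Q;S\mid a=1)=(C(p)-J)/\mu.
\]
Finally, $b$ is independent of $(S,a,Q)$. The left side of (\ref{l1b}) therefore equals $\alpha(1-\gamma)I(Q;S\mid a=1)$.
\end{IEEEproof}

The next two lemmas are standard privacy amplification and key agreement results \cite{Maurer}, \cite{AC}, \cite{BBCM}. We include short proofs of the forms that we use. Distances between laws are in total variation unless marked otherwise.

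\begin{lemma}
Let $q$ be a measure on a finite set, with total mass $|q|\le1$ and all point masses at most $\pi$. Let $\Phi$ be a uniformly random map from this set to a set of size $D$. Then the expected $\ell_1$ distance between the image of $q$ and the uniform measure of mass $|q|$ is at most $\sqrt{D\pi}$.
\end{lemma}
\begin{IEEEproof}
The mass placed on any one of the $D$ points has mean $|q|/D$ and variance at most $\sum_xq(x)^2/D\le\pi/D$. Sum the $D$ standard deviations.
\end{IEEEproof}

\begin{lemma}
Let $(S'_i,Q_i,W_i)$, $1\le i\le n$, be i.i.d.\ and finite-valued, and let
\[
0<\kappa<H(Q\mid W)-H(Q\mid S').
\]
There are functions $F$ and $K$ of $Q^n$, with $K$ taking $\lceil e^{n\kappa}\rceil$ values, such that:
\begin{enumerate}
\item $K$ can be recovered from $(S'^n,F)$ with exponentially small error probability;
\item $(K,F,W^n)$ is exponentially close in law to $(K',F,W^n)$, where $K'$ is uniform and independent of $(F,W^n)$.
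\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose $\delta>0$ with $\kappa+H(Q\mid S')+3\delta<H(Q\mid W)$. Let $F$ and $K$ be independent uniformly random maps, where $F$ takes $\lceil e^{n(H(Q|S')+\delta)}\rceil$ values. By the Slepian--Wolf binning argument, $(S'^n,F)$ determines $Q^n$ with exponentially small average error probability.

By the Chernoff bound, $\Pr(Q^n\mid W^n)\le e^{-n(H(Q|W)-\delta)}$ outside an event of exponentially small probability. For each value of $W^n$, apply Lemma 2 to the part of the conditional law on which this bound holds. On average over the maps, $(F,K)$ is then exponentially close to being uniform and independent of $W^n$. Some realization of the maps has both properties.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem 3]
Fix $\theta\in(0,1)$ with
\begin{equation}\label{theta}
\theta(J+\Lambda)<C(p).
\end{equation}
It suffices to show that rates arbitrarily close to $\theta J$ are achievable. The code has rounds $0,1,\dots,s$. Each round consists of $\lfloor\theta n\rfloor$ $k$-frames followed by $1$-frames, for a total of $n$ frames. Bob publishes $a$ after every frame. The parameters $\tau$, $\delta$ and $s$ are fixed while $n\to\infty$, and ``negligible'' means exponentially small in $n$.

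\textbf{Sending a string:} Let $\ell=\lfloor(\alpha-\delta)\lfloor\theta n\rfloor\rfloor$. In each round, Alice sends a string $c\in\Z_k^\ell$ through the $k$-frames. She repeats each symbol until Bob publishes $a=1$, and then moves to the next. Once all $\ell$ symbols have been acknowledged, she sends the symbol $0$. Except with negligible probability the string is completed. Bob then holds $c+\nu^\ell$, where the noise symbols are i.i.d.\ with the law of $\nu$ given $a=1$.

Let $\Sigma\subset\{1,\dots,\ell\}$ be the set of positions that are sent in some frame with $b=1$. It is a function of the variables $W$ of the round, and the part of $c$ revealed to Eve is $c_\Sigma$. If the round were never cut short, the positions would belong to $\Sigma$ independently, each with probability
\[
\beta_\tau=1-\sum_{j\ge1}(1-\alpha)^{j-1}\alpha(1-\gamma)^j=\frac{\gamma}{\alpha+\gamma-\alpha\gamma}.
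\]
Cutting the round short can only shrink $\Sigma$. Hence $|\Sigma|\le(\beta_\tau+\delta)\ell$ except with negligible probability.

\textbf{Key generation:} Apply Lemma 3 with $S'=(S,a)$, once to the $k$-frames of a round and once to its $1$-frames, and concatenate the two keys. If $C(p)=J$, use only the $1$-frames. Write $K_j$, $\mathbf F_j$ and $\mathbf W_j$ for the key, the public messages from Lemma 3, and the sequence of variables $W$ in round $j$. By (\ref{l1b}), any key rate below
\[
\alpha(1-\gamma)\,\frac{C(p)-\theta J}{\mu}\quad\text{nats per frame}
\]
is available. As $\tau\to0$, we have $\alpha/\tau\to\mu$, $\gamma\to0$ and $\mu\beta_\tau\ln k\to\Lambda$. By (\ref{theta}), for small $\tau$ and then small $\delta$, the key alphabet $\mathcal K$ can be chosen so that
\begin{equation}\label{keysize}
|\mathcal K|\ge k^{(\beta_\tau+2\delta)\ell}.
\end{equation}

\textbf{Encoding:} Let $\Phi:\mathcal K\to\Z_k^\ell$ be a uniformly random map, and let $K'$ be uniform on $\mathcal K$. For each fixed $\Sigma$ with $|\Sigma|\le(\beta_\tau+\delta)\ell$, Lemma 2 and (\ref{keysize}) bound the expected $\ell_1$ distance of $\Phi(K')_\Sigma$ from uniform by $k^{-\delta\ell/2}$. Averaging over $\Sigma$, we can fix one map $\Phi$ with the following property:
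\begin{equation}\label{pad}
(\Sigma,\Phi(K')_\Sigma)\ \text{is at negligible distance from}\ (\Sigma,\text{a uniform string on }\Sigma),
\end{equation}
when $K'$ is independent of $\Sigma$.

By (\ref{l1a}), the additive noise channel on $\Z_k$ has capacity $J/\mu$. Take a code $u\mapsto x(u)\in\Z_k^\ell$ for it, with rate $J/\mu-\delta$ per symbol and negligible maximal error probability. The message is $U=(U_1,\dots,U_s)$. In round $0$, Alice sends the all-zero string. In round $j\ge1$, she sends
\[
c=x(U_j)+\Phi(K_{j-1}),
\]
using her estimate of $K_{j-1}$.

\textbf{Decoding:} In round $j\ge1$, Bob subtracts $\Phi(K_{j-1})$ and decodes $U_j$. He then knows $c$, which he knows from the outset in round $0$. He can therefore compute $Q$ in every frame of the round. He forms $K_j$ and publishes $\mathbf F_j$, from which Alice recovers $K_j$.

\textbf{Analysis of $P_e$:} Consider a reference system in which Bob is given the true variables $Q$ and both terminals use the true keys. Couple it to the real system through the triples $(S,Q,W)$. The two systems agree, and Bob decodes correctly, unless in some round the string is not completed, the noise causes a decoding error, or Alice fails to recover the key. For every message, these events have negligible total probability.

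\textbf{Analysis of $I(U;\cE_T)$:} In the reference system, Eve's strengthened observation is
\[
\bigl(\mathbf W_j,\mathbf F_j\bigr)_{j=0}^s\quad\text{together with}\quad
\bigl((x(U_j)+\Phi(K_{j-1}))_{\Sigma_j}\bigr)_{j=1}^s.
\]
The triples $(K_j,\mathbf F_j,\mathbf W_j)$ are independent across rounds and independent of $U$. By Lemma 3, replacing the keys with independent uniform variables $K_j'$ changes the joint law negligibly. After this replacement, $K'_{j-1}$ appears in Eve's observation only through $\Phi(K'_{j-1})_{\Sigma_j}$. By (\ref{pad}), replacing each of these strings with an independent uniform one also changes the law negligibly. The resulting observation is independent of $U$.

If two laws of a pair $(U,V)$ are at distance $\zeta\le1/2$, their values of $H(U\mid V)$ differ by at most
\begin{equation}\label{cont}
\zeta\ln M+H_b(\zeta),
\end{equation}
where $H_b$ is the binary entropy. To see this, couple the two pairs optimally and condition on whether they agree. Here $\zeta$ is negligible and $\ln M=O(n)$, so $I(U;\cE_T)\to0$.

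The rate of the code tends to
\[
\frac{s}{s+1}\cdot\frac{\theta(\alpha-\delta)}{\tau}\Bigl(\frac J\mu-\delta\Bigr).
\]
This approaches $\theta J$ as $\delta\to0$, $\tau\to0$ and $s\to\infty$. Durations that are not multiples of $(s+1)\tau$ are handled by idling.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem 2, part 1]
First fix a bound $\bar A$ and design for the eavesdropper $(\bar A,0)$. Choose a rational $p\le P$ with $C(p)$ close to $C$. During the first half of the block, send only $1$-frames. By Lemmas 1 and 3, they yield a key at any rate below $\alpha(1-\gamma)C(p)/(\mu\tau)$ per unit time. This tends to $C(p)$ as $\tau\to0$, whatever the value of $\bar A$.

During the second half, add the key to the message as a one-time pad, and send the sum with an ordinary Poisson channel code of rate close to $C$ \cite{Wyner2}. Even if Eve is given the sum, Lemma 3 and (\ref{cont}) show that the leakage tends to zero.

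Hence there are increasing times $T_j\to\infty$ with the following property. For every $T\ge T_j$, some code has rate at least $C/2-1/j$, error probability at most $1/j$, and leakage at most $1/j$ against $(j,0)$. Use such a code when $T_j\le T<T_{j+1}$. Every eavesdropper with $A_z\le j$ can be simulated from $(j,0)$, which proves the claim.
\end{IEEEproof}

\section{The Converse for the Secrecy Capacity}
The converse is a single inequality between the information that reaches Bob and the information that reaches Eve.

\begin{theorem}
Suppose that $\lambda_z/A_z\le\lambda_y/A_y$. For any $(M,T)$ code, put
\[
\rho_y=\frac1TI(U;V_b,Y_0^T),\qquad\rho_z=\frac1TI(U;\cE_T).
\]
Then $\rho_y\le C$ and
\begin{equation}\label{key}
(1+\beta)\rho_y\le C+\rho_z.
\end{equation}
\end{theorem}

Adding independent dark counts to $Z_0^T$ does not affect the protocol and cannot increase $\rho_z$. We may therefore assume that $\lambda_z/A_z=\lambda_y/A_y=\sigma$. Let
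\[
\psi(x)=(x+\sigma)\ln(x+\sigma).
\]
We use the classical expression for mutual information in the Poisson channel \cite{Kabanov}, \cite{Bremaud}, applied under the conditional law given side information. See also \cite[Theorem 1]{SW}.

\begin{lemma}
Let a waveform $X$ with values in $[0,1]$ on an interval $[t',t'')$ be a function of $(\Theta,\Gamma)$. Given $(\Theta,\Gamma)$, let $\Pi$ be a Poisson process on this interval with rate $A(X_t+\sigma)$. Then
\[
I(\Theta;\Pi\mid\Gamma)=A\int_{t'}^{t''}\E\Bigl[\psi(X_t)-\psi\bigl(\E[X_t\mid\Gamma,\Pi_{t'}^t]\bigr)\Bigr]dt<\infty.
\]
\end{lemma}

Let $\Theta=(U,V_a)$ denote Alice's private information. For $t\in[t_{i-1},t_i)$, define three histories:
\[
\cB_t=(V_b,Y_0^t),\qquad\cE_t=(Z_0^t,F_0,\dots,F_{i-1}),\qquad\cG_t=(V_b,Y_0^t,Z_0^t).
\]
The first and third are defined in the same way at $t=T$. The feedback is a function of Bob's history, so $\cG_t$ determines both $\cB_t$ and $\cE_t$. For any history $\mathcal H$, let
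\[
h(\mathcal H)=\frac1T\int_0^T\E\Bigl[\psi(X_t)-\psi\bigl(\E[X_t\mid\mathcal H_t]\bigr)\Bigr]dt,
\]
and let $h(\mathcal H,U)$ be the same quantity with $U$ added to the conditioning. This is the average causal estimation error of an observer who has the history $\mathcal H$. By Jensen's inequality, $h$ is nonnegative and does not increase when the history is enlarged.

\begin{lemma}
The following relations hold:
\begin{align}
I(\Theta;\cB_T)&=TA_y\,h(\cB),\label{b}\\
I(\Theta;\cG_T)&=T(A_y+A_z)\,h(\cG),\label{g}\\
I(\Theta;\cE_T)&\ge TA_z\,h(\cE).\label{e}
\end{align}
They remain true when $U$ is added to the conditioning on both sides. Moreover,
\begin{align}
\rho_z&\ge A_z\bigl(h(\cE)-h(\cE,U)\bigr),\label{leak}\\
A_y\,h(\cB)&\le C.\label{cap}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\Delta Y_i$ and $\Delta Z_i$ be the arrivals in $[t_{i-1},t_i)$. On this interval, the waveform is a function of $\Theta$ and of any one of $\cB_{t_{i-1}}$, $\cE_{t_{i-1}}$, $\cG_{t_{i-1}}$. Lemma 4 therefore applies with $\Gamma$ equal to any of these histories, with or without $U$.

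Since $V_b$ is independent of $\Theta$, the chain rule gives
\[
I(\Theta;\cB_T)=\sum_iI(\Theta;\Delta Y_i\mid\cB_{t_{i-1}}),
\]
and (\ref{b}) follows.

For (\ref{g}), note that the two rates are proportional. The pair $(\Delta Y_i,\Delta Z_i)$ is thus equivalent to one Poisson process of rate $(A_y+A_z)(X_t+\sigma)$, together with labels that assign each arrival to Eve with probability $\beta$. Given the merged process, the labels are independent of $\Theta$ and of the past. They affect neither the mutual information nor the conditional mean of $X_t$ on this interval. Apply Lemma 4 to the merged process and sum over $i$.

For Eve, the chain rule also contains the nonnegative contributions of the feedback messages. Dropping them gives
\[
I(\Theta;\cE_T)\ge\sum_iI(\Theta;\Delta Z_i\mid\cE_{t_{i-1}}),
\]
which is (\ref{e}). The same three arguments apply given $U$. Similarly,
\begin{align*}
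I(U;\cE_T)&\ge\sum_iI(U;\Delta Z_i\mid\cE_{t_{i-1}})\\
&=\sum_i\Bigl(I(\Theta;\Delta Z_i\mid\cE_{t_{i-1}})-I(\Theta;\Delta Z_i\mid\cE_{t_{i-1}},U)\Bigr),
\end{align*}
which is (\ref{leak}).

Finally, $\phi-A_y\psi$ is affine. Drop the conditioning in $h(\cB)$ and bound $\phi(X_t)$ by the chord of $\phi$ over $[0,1]$. This gives
\[
A_yh(\cB)\le\frac1T\int_0^TC(\E X_t)\,dt.
\]
The concavity of $C(\cdot)$ and the power constraint now give (\ref{cap}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem 4]
We derive three inequalities. All mutual informations below are finite, by (\ref{g}) and data processing.

First, the part of the input that is unpredictable even given the message takes rate away from the message. By (\ref{b}) and (\ref{cap}),
\begin{equation}\label{one}
\rho_y=A_y\bigl(h(\cB)-h(\cB,U)\bigr)\le C-A_y\,h(\cG,U).
\end{equation}
In particular, $\rho_y\le C$.

Second, secrecy forces this part to be large. Since $\cG_T$ determines $\cE_T$,
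\begin{equation}\label{dp}
I(\Theta;\cG_T\mid U)\ge I(\Theta;\cE_T\mid U).
\end{equation}
Together with (\ref{leak}) and the conditional forms of (\ref{g}) and (\ref{e}), this gives
\begin{equation}\label{two}
(A_y+A_z)\,h(\cG,U)\ge A_z\,h(\cE,U)\ge A_z\,h(\cE)-\rho_z.
\end{equation}

Third, Bob can gain on Eve only while she cannot predict the input. We have
\begin{align}
\rho_y-\rho_z&\stackrel{(a)}{\le}\frac1T\bigl(I(U;\cG_T)-I(U;\cE_T)\bigr)\nonumber\\
&\stackrel{(b)}{\le}\frac1T\bigl(I(\Theta;\cG_T)-I(\Theta;\cE_T)\bigr)\nonumber\\
&\stackrel{(c)}{\le}(A_y+A_z)\,h(\cG)-A_z\,h(\cE)\nonumber\\
&\stackrel{(d)}{\le}A_y\,h(\cE).\label{three}
\end{align}
Here $(a)$ is data processing, $(b)$ follows from (\ref{dp}) and the chain rule, $(c)$ uses (\ref{g}) and (\ref{e}), and $(d)$ uses $h(\cG)\le h(\cE)$.

Multiply (\ref{two}) by $1-\beta=A_y/(A_y+A_z)$ and apply (\ref{three}):
\[
A_y\,h(\cG,U)\ge\beta A_y\,h(\cE)-(1-\beta)\rho_z\ge\beta\rho_y-\rho_z.
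\]
Substituting this into (\ref{one}) gives (\ref{key}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem 2, part 2]
By Fano's inequality,
\begin{equation}\label{fano}
\rho_y\ge(1-P_e)\frac{\ln M}{T}-\frac{\ln2}{T}.
\end{equation}
For an achievable rate $R$, we can make $P_e$ and $\rho_z$ arbitrarily small. Then (\ref{key}) gives $(1+\beta)R\le C$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem 1]
The upper bound has just been proved. When $\lambda_y=0$,
\[
C(p)=A_yp\ln\frac1p,\qquad J=A_yp\ln k,\qquad\Lambda=\beta J,
\]
and $p=\min\{P,1/e\}$ attains $C$. Theorem 3 gives $C_f\ge\min\{J,\,C/(1+\beta)\}$. Condition (\ref{cond}) says exactly that the second term is the minimum.

If $P\ge1/e$, then $k=2$, and (\ref{cond}) reads $\beta\ge1/\ln2-1$. This is the stated condition on $A_z/A_y$. For the other gains, apply Theorem 3 with $p=1/3$ and $k=3$. It gives $C_f\ge C(1/3)/(1+\beta)$, and $C(1/3)/C=(e\ln3)/3>0.995$.

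If $P=1/k$ with $k\ge3$, then $p=1/k$ and (\ref{cond}) holds for every $\beta$.
\end{IEEEproof}

The bounds of Theorems 3 and 4 are continuous in $\lambda_y$, so they stay close when Bob has a small dark current. For example, take $A_y=A_z=P=1$, $\lambda_y=10^{-3}$ and $\lambda_z=0$. With $p=1/e$ and $k=2$ they give $0.241\le C_f\le0.243$. Without feedback the secrecy capacity of this channel is zero.

\section{Rate-Equivocation Region}
We now allow part of the message to leak, and measure Eve's ignorance by the normalized equivocation, as in \cite{LW}.

\begin{definition}
A pair $(R,d)$ with $R>0$ and $0\le d\le1$ is \emph{achievable} if, for every $\epsilon>0$ and all large $T$, some $(M,T)$ code has
\[
\frac{\ln M}{T}\ge R-\epsilon,\qquad P_e\le\epsilon,\qquad\frac{H(U\mid\cE_T)}{H(U)}\ge d-\epsilon.
\]
\end{definition}

\begin{theorem}
Let $\lambda_y=\lambda_z=0$, and let $p$ and $k$ be as in Theorem 1. Every achievable pair satisfies
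\begin{equation}\label{region}
R\le C,\qquad R\,(d+\beta)\le C.
\end{equation}
Conversely, every pair that satisfies (\ref{region}) and has $R\le A_yp\ln k$ is achievable. If $1/P\ge3$ is an integer, then (\ref{region}) is the entire rate-equivocation region.
\end{theorem}

\subsection{Direct result}
The achievable set is closed, so we may assume that $R<J=A_yp\ln k$ and that the inequalities (\ref{region}) are strict. By continuity, we may then replace $p$ with a slightly smaller rational number.

Use the code of Section III with $\theta=R/J$. There is no symbol noise, so the string of each round can consist of uniform message symbols. Apply the encryption map only to the first $\lfloor\xi\ell\rfloor$ positions, where
\[
\xi=\max\Bigl\{0,\ \frac{d-1+\beta}{\beta}\Bigr\}\in[0,1],
\]
and send the other positions unencrypted. As $\tau,\delta\to0$, key is available at rate $C-R$ and is needed at rate $\beta\xi R$. By (\ref{region}), $\beta\xi R<C-R$, so the key suffices.

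The replacements used for Theorem 3 now lead, at negligible distance, to an observation that depends on $U$ only through the unencrypted symbols whose positions lie in the sets $\Sigma_j$. Each position lies in its set with probability at most $\beta_\tau$, and these sets are independent of $U$. By (\ref{cont}), the normalized equivocation is at least $1-\beta_\tau(1-\xi)-o(1)$. As $\tau\to0$, this bound tends to $1-\beta(1-\xi)\ge d$.

\subsection{Converse}
A code as in Definition 2 has $\rho_z\le(1-d+\epsilon)(\ln M)/T$. Combining this with (\ref{key}) and (\ref{fano}) gives
\[
\frac{\ln M}{T}\Bigl((1+\beta)(1-\epsilon)-(1-d+\epsilon)\Bigr)\le C+\frac{2\ln2}{T}.
\]
Letting $T\to\infty$ and $\epsilon\to0$ yields $R(d+\beta)\le C$. The bound $R\le C$ follows from $\rho_y\le C$ and (\ref{fano}). Finally, if $P=1/k$ with $k\ge3$, then $A_yp\ln k=C$, so the extra condition in the direct result is automatic. This proves Theorem 5.

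\section{Conclusion and Discussion}
With public feedback, a direct detection link needs no advantage over the eavesdropper. Half of its Shannon capacity can be made secret against an eavesdropper of any finite gain, and no larger fraction can. For ideal detectors and a known eavesdropper that is not much weaker than Bob, the exact fraction is $(A_y+A_z)/(A_y+2A_z)$.

We have not determined $C_f$ in two cases. The first is when (\ref{cond}) fails. Under a peak constraint alone, this means $A_z/A_y<0.794\ldots$, and a gap of less than $0.5\%$ remains. The second is when a dark current is present and the eavesdropper is known. There we have the lower bounds $C/2$ and (\ref{lower}), and the upper bound $C/(1+\beta)$ when $\lambda_z/A_z\le\lambda_y/A_y$. We do not know whether the upper bound can be attained in either case.

Our codes also use feedback at a rate that grows without bound as $\tau\to0$. The tradeoff between feedback rate and secrecy rate is open, as is the problem with several transmit apertures.

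\end{document}
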